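\documentclass[12pt,reqno]{amsart}

\usepackage{mathtools,amssymb,amsthm}
\usepackage{esint}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dv}{div}

\title[Stable Solutions of $p$-Laplace Equations]{Interior Regularity in the Optimal Dimension for Stable Solutions of $p$-Laplace Equations with $p$ Slightly Below Two}
\author{Claude}
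\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study stable solutions of $-\Delta_pu=f(u)$ in an open subset of $\RR^n$, where $1<p<2$ and $f$ is an arbitrary nonnegative $C^1$ function. Cabr\'e, Miraglio, and Sanch\'on \cite{CMS} proved interior H\"older estimates for $n<5p$ and asked whether regularity persists in the optimal range $n<p+4p/(p-1)$. We answer this question affirmatively for every $p$ in an interval $(p_0,2)$. For these exponents the optimal range is $n\le10$, and the new dimension $n=10$ is one in which the estimate is false for the Laplacian. Our H\"older exponent is asymptotically sharp as $p\uparrow2$. As applications, we prove that extremal solutions in strictly convex domains are bounded for $n\le10$, with no convexity assumption on $f$, and we obtain a Liouville-type theorem. The number $p_0$ comes from a compactness argument and is not explicit.
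\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $\Omega\subseteq\RR^n$ be open, let $p>1$, and let $f\in C^1(\RR)$. We consider the equation
\begin{equation}\label{eq:pde}
 -\Delta_pu:=-\dv\bigl(|Du|^{p-2}Du\bigr)=f(u)\qquad\hbox{in }\Omega.
\end{equation}
By a regular solution we mean a weak solution that belongs to $C^1(\Omega)$. Our concern is the case $1<p<2$. Following \cite{CMS}, we then call a regular solution stable if
\begin{equation}\label{eq:stability}
 Q_u(\xi):=\int_{\{Du\ne0\}}|Du|^{p-2}\left(|D\xi|^2+(p-2)\frac{(Du\cdot D\xi)^2}{|Du|^2}\right)-\int_\Omega f'(u)\xi^2\ge0
\end{equation}
for every compactly supported $\xi\in W^{1,2}(\Omega)$ with $\int_\Omega|Du|^{p-2}|D\xi|^2<\infty$. The corresponding bilinear form is written $Q_u(\cdot,\cdot)$.

The main source of stable solutions is the Gelfand-type problem
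\begin{equation}\label{eq:gelfand}
 \left\{
 \begin{aligned}
 -\Delta_pu&=\lambda f(u)&&\text{in }\Omega,\\
 u&>0&&\text{in }\Omega,\\
 u&=0&&\text{on }\partial\Omega,
 \end{aligned}
 \right.
\end{equation}
where $\Omega$ is a smooth bounded domain and $f\in C^1([0,\infty))$ satisfies
\begin{equation}\label{eq:hyp-f}
 f(0)>0,\qquad f'>0,\qquad \lim_{t\to+\infty}\frac{f(t)}{t^{p-1}}=+\infty.
\end{equation}
There is $\lambda^*\in(0,\infty)$ such that \eqref{eq:gelfand} has a smallest bounded solution $u_\lambda$ for $0<\lambda<\lambda^*$ and no bounded solution for $\lambda>\lambda^*$. The functions $u_\lambda$ are stable and increase with $\lambda$; see \cite{CS} and \cite[Thm.\,1.4]{CMS}. Their limit $u^*$ as $\lambda\uparrow\lambda^*$ is called the extremal solution. For $p=2$, the boundedness of $u^*$ was the subject of well-known questions of Brezis and V\'azquez \cite{BV,Brezis}. These were answered by Cabr\'e, Figalli, Ros-Oton, and Serra \cite{CFRS}, who proved a universal H\"older estimate for stable solutions in the optimal range $n\le9$.

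For general $p$, the expected range is
\begin{equation}\label{eq:optimal}
 n<p+\frac{4p}{p-1}.
\end{equation}
Garc\'ia Azorero, Peral, and Puel \cite{GPP} proved boundedness under \eqref{eq:optimal} for the exponential nonlinearity. They also showed that $-p\log|x|$ is a singular stable solution when \eqref{eq:optimal} fails. The same range was reached for power-like nonlinearities by Cabr\'e and Sanch\'on \cite{CS}, and for radial solutions with arbitrary $f$ by Cabr\'e, Capella, and Sanch\'on \cite{CCS}. For convex $f$ and $1<p<2$, Sanch\'on \cite{Sanchon} proved that $u^*$ is bounded if
\[
 n\le p+\frac{2p}{p-1}\bigl(1+\sqrt{2-p}\bigr),
\]
which gives $n\le6$ when $p$ is close to $2$. Further results in strictly convex domains can be found in \cite{CasSa,Miraglio}.

The best result for general nonlinearities is due to Cabr\'e, Miraglio, and Sanch\'on \cite[Thm.\,1.1]{CMS}. If $f\ge0$ and $u$ is a stable regular solution in the unit ball $B_1$, they proved in every dimension that
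\begin{equation}\label{eq:cms-gradient}
 \|Du\|_{L^p(B_{1/2})}\le C(n,p)\|u\|_{L^1(B_1)}.
\end{equation}
They also proved the estimate
\begin{equation}\label{eq:cms-holder}
 \|u\|_{C^{0,\alpha}(\ol{B_{1/2}})}\le C(n,p)\|u\|_{L^1(B_1)}
\end{equation}
under the optimal condition \eqref{eq:optimal} when $p\ge2$, but only under the condition $n<5p$ when $1<p<2$. They asked in \cite[Sec.\,1.4]{CMS} whether boundedness, even in the interior, holds in the whole range \eqref{eq:optimal} for $1<p<2$. The problem is listed again in Cabr\'e's recent survey \cite[Sec.\,3.5.2]{CabreICM}, and the restriction $n<5p$ remains in Luo's extension to variable coefficients \cite{Luo}. Since
\[
 5p<10<p+\frac{4p}{p-1}\qquad(1<p<2),
\]
the dimension $n=10$ lies in the gap for every such $p$. As far as we know, the optimal range has not been reached for general $f$ at any exponent $p\in(1,2)$.

\textbf{In this article}, we prove \eqref{eq:cms-holder} in the full range \eqref{eq:optimal} for all $p$ in an interval $(p_0,2)$. This solves the problem of Cabr\'e, Miraglio, and Sanch\'on for these exponents, under their hypotheses on $f$. We do not treat the exponents $p\le p_0$.

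The method comes from the work of Huang, Zhou, and Zou \cite{HZZ}, who removed the assumption $f\ge0$ from the interior estimate for $p=2$ and $n\le9$. They observed that the second variation in the direction $x\cdot Du$ is small at suitable scales. The Cauchy--Schwarz inequality for $Q_u$ then turns this smallness into approximate equations, which hold after multiplication by one-homogeneous functions of $Du$. In \cite{HZZ} these equations say that $f(u)$ is negligible. We apply the same idea in the critical dimension, where they become a wave equation coupled with an ordinary differential equation along rays, and we show that this system forces radial symmetry.

\subsection{Main results}

We write $B_r(x)$ for the open ball with center $x$ and radius $r$, and $B_r=B_r(0)$. Positive constants are denoted by $C$, and their dependence on parameters is shown in parentheses. Note that, for $4-\sqrt5\le p<2$, condition \eqref{eq:optimal} is the same as $n\le10$.

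\vskip0.1in

Our first theorem gives energy decay and H\"older continuity in this range.

\begin{theorem}\label{thm:holder}
For every $\vartheta\in(0,1)$ there exists $p_\vartheta\in(19/10,2)$ with the following property. Let $p_\vartheta<p<2$ and $n\le10$, let $f\in C^1(\RR)$ be nonnegative, and let $u$ be a stable regular solution of \eqref{eq:pde} in $B_1\subseteq\RR^n$. Then
\begin{equation}\label{eq:main-decay}
 \int_{B_r}|Du|^p\le C(\vartheta)\,r^{\,n-p+2\vartheta(2-p)}\int_{B_1}|Du|^p\qquad(0<r\le1),
\end{equation}
and, with $\alpha=\vartheta(2-p)$,
\begin{equation}\label{eq:main-holder}
 \|u\|_{C^{0,\alpha}(\ol{B_{1/2}})}\le C(p,\vartheta)\|u\|_{L^1(B_1)}.
\end{equation}
\end{theorem}

From now on, $p_0:=p_{1/2}$.

\begin{remark}
The new case is $n=10$. There, \eqref{eq:main-holder} fails at $p=2$, so the theorem does not follow by perturbing an estimate for the Laplacian. Our proof of \eqref{eq:main-holder} uses the assumption $f\ge0$ in an essential way, and it does not give a value for $p_0$.
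\end{remark}

\vskip0.1in

The next result shows that the dimension in Theorem~\ref{thm:holder} is optimal and that the exponent is asymptotically optimal. It belongs to the radial theory of \cite{CCS,NV}, and we include a short proof for convenience.

\begin{theorem}\label{thm:sharp}
Let $19/10\le p<2$. In each of the following cases, there are positive functions $f_j\in C^1(\RR)$ and stable regular solutions $u_j$ of $-\Delta_pu_j=f_j(u_j)$ in $B_1$, bounded in $W^{1,p}(B_1)$, which increase pointwise to the function $u_\infty$.
\begin{enumerate}
\item[(i)] $n\ge11$ and $u_\infty=-\log|x|$.
\item[(ii)] $n=10$ and $u_\infty=(1-|x|^{\alpha_p})/\alpha_p$, where
\[
 \alpha_p=\frac1p\left(\frac6{\sqrt{p-1}}+p-8\right)=(2-p)+O\bigl((2-p)^2\bigr).
\]
\end{enumerate}
\end{theorem}

\vskip0.1in

Our third theorem concerns extremal solutions. For $p_0<p<2$, it improves \cite[Thm.\,1.5]{CMS} in two respects: it reaches the optimal dimension, and $f$ need not be convex.

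\begin{theorem}\label{thm:extremal}
Let $p_0<p<2$ and $2\le n\le10$. Let $\Omega\subseteq\RR^n$ be a smooth, bounded, strictly convex domain, and let $f$ satisfy \eqref{eq:hyp-f}. Then the extremal solution of \eqref{eq:gelfand} is bounded.
\end{theorem}

\vskip0.1in

Our last result is a Liouville-type theorem in the spirit of Dupaigne and Farina \cite{DF}. We write $u^\pm=\max\{\pm u,0\}$.

\begin{theorem}\label{thm:liouville}
Let $\vartheta$, $p$, $n$, $f$, and $\alpha$ be as in Theorem~\ref{thm:holder}. If $u$ is a stable regular solution of \eqref{eq:pde} in $\RR^n$ and $u^-(x)=o(|x|^\alpha)$ as $|x|\to\infty$, then $u$ is constant.
\end{theorem}

\subsection{Strategy of the proofs}

Let $n=10$ and $\eps=2-p$. As in \cite{CFRS,CMS}, the basic test function is
\[
 \Xi=|x|^{-(10-p)/2}\,x\cdot Du.
\]
Apart from cutoff terms, and to leading order in $\eps$, its second variation is
\begin{equation}\label{eq:heuristic}
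 2\eps\int|x|^{p-10}|Du|^p\;t(5-8t),\qquad t=\frac{(x\cdot Du)^2}{|x|^2|Du|^2}.
\end{equation}
The integrand is negative where $Du$ is nearly radial, but it is positive where $0<t<5/8$. This is why the argument of \cite{CMS} stops before $n=10$. We will show that $t$ is close to $1$, in an integral sense, at most scales.

The factor $\eps$ in \eqref{eq:heuristic} keeps the second variation bounded over about $1/\eps$ consecutive scales. By a Bessel-type inequality, the functional $Q_u(\Xi,\cdot)$ is then small at all but a bounded number of them (Lemma~\ref{lem:radial}). This step plays the role of the averaging over scales in \cite[Prop.\,2.13]{HZZ}.

Since $f'$ has no sign, $Q_u(\xi)$ cannot be bounded for a general test function $\xi$. It can be bounded when $\xi$ is one-homogeneous in $Du$, as in \cite[Lem.\,2.10]{HZZ}. We take for $\xi$ localized versions of $(x\cdot Du)^\pm$ and of the rotational derivatives $x_i\partial_ku-x_k\partial_iu$, which also appear in \cite[Lem.\,2.9]{HZZ}. Letting $p\uparrow2$, we obtain in Proposition~\ref{prop:rigidity} a limit function that satisfies three relations in which $f$ no longer appears.

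The main new step is Lemma~\ref{lem:limit}, which shows that every such limit is radial. In the variables $x=e^s\theta$, the limit solves the wave equation $3\partial_s^2u=\Delta_{\mathbb S^9}u$. Its rotational derivatives also solve a linear ordinary differential equation along each ray. A Wronskian argument shows that they point in a fixed direction along the ray. Hence all the spherical harmonics in the expansion of $u$ have parallel gradients. A weighted sum of their squares is constant, and Appendix~\ref{app:harmonics} shows that this is possible only if they all vanish.

We then return to the stability inequality, with a slightly more singular weight, and obtain the energy decay in Proposition~\ref{prop:decay}. Theorems~\ref{thm:holder}, \ref{thm:extremal}, and~\ref{thm:liouville} follow from it by short arguments.

\subsection{Organization of the paper}

Section~\ref{sec2} contains the basic estimates, the rigidity result, and the energy decay. Theorems~\ref{thm:holder} and~\ref{thm:sharp} are proved in Section~\ref{sec3}, Theorem~\ref{thm:extremal} in Section~\ref{sec4}, and Theorem~\ref{thm:liouville} in Section~\ref{sec5}. Appendix~\ref{app:harmonics} proves the lemma on spherical harmonics.

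\section{Auxiliary results}\label{sec2}

Throughout this section, $19/10\le p<2$, $\eps=2-p$, and $f\in C^1(\RR)$ is nonnegative. Constants do not depend on $p$, $u$, or $f$.

\subsection{Basic identities and estimates}

For a regular solution $u$ in $\Omega$, we set
\[
 w=|Du|,\qquad \cR=\{w>0\},\qquad z=x\cdot Du,
\]
and, on $\cR$,
\[
 \nu=\frac{Du}w,\qquad A=I-\eps\,\nu\otimes\nu.
\]
Thus $(p-1)I\le A\le I$. Integrals of expressions involving $\nu$, $A$, or $w^{p-2}$ are taken over $\cR$. We use the regularity results of Tolksdorf \cite{Tolksdorf} and of Damascelli and Sciunzi \cite{DS}, recalled in \cite[Sec.\,1.1]{CMS}:
\begin{equation}\label{eq:known-regularity}
 u\in W^{2,2}_\loc(\Omega)\cap C^2(\cR),\qquad w^{p-2}|D^2u|^2\in L^1_\loc(\Omega).
\end{equation}
In particular, $D^2u=0$ almost everywhere outside $\cR$.

Let $\cT$ be the vector space of functions $\xi=w\,g(x,\nu)$, extended by zero outside $\cR$. Here $g$ is Lipschitz on $\Omega\times\mathbb S^{n-1}$ and vanishes for $x$ outside a compact subset of $\Omega$. Such a function satisfies
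\begin{equation}\label{eq:test-bounds}
 |\xi|\le C(g)\,w,\qquad |D\xi|\le C(g)\,(w+|D^2u|).
\end{equation}
By \eqref{eq:known-regularity}, it is admissible in \eqref{eq:stability}.

The identities in our first lemma are known. Formula \eqref{eq:geometric} underlies the geometric inequality of \cite{SZ,FSV}, and \eqref{eq:dilation} is the starting point of \cite{CMS}.

\begin{lemma}\label{lem:identities}
Let $u$ be a regular solution of \eqref{eq:pde} in $\Omega$. Then
\begin{equation}\label{eq:jacobi}
 Q_u(\partial_iu,\xi)=0,\qquad Q_u(z,\xi)=p\int_\Omega f(u)\xi\qquad(\forall\;\xi\in\cT).
\end{equation}
If $\phi=g(x,\nu)$ with $g$ as above, then
\begin{equation}\label{eq:geometric}
 Q_u(w\phi)=\int_\Omega w^p\Bigl(AD\phi\cdot D\phi-\phi^2\sum_iAD\nu_i\cdot D\nu_i\Bigr).
\end{equation}
If $\eta\in C^{0,1}_c(\Omega)$, then
\begin{equation}\label{eq:dilation}
 \begin{split}
 Q_u(z\eta)={}&\int_\Omega w^{p-2}z^2AD\eta\cdot D\eta+\int_\Omega w^p\bigl((p-n)\eta^2-x\cdot D(\eta^2)\bigr)\\
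 &+p\int_\Omega w^{p-2}z\,Du\cdot D(\eta^2).
 \end{split}
\end{equation}
\end{lemma}

\begin{proof}
If $\xi$ has compact support in $\cR$, then \eqref{eq:jacobi} follows by differentiating the equation along translations and dilations. For general $\xi\in\cT$, apply this to $\xi_\delta=\xi\chi(w/\delta)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$, and $\chi=1$ on $[2,\infty)$. By \eqref{eq:known-regularity} and \eqref{eq:test-bounds},
\[
 \int_\Omega w^{p-2}|D(\xi-\xi_\delta)|^2\le C(g)\int_{\{0<w<2\delta\}\cap\operatorname{supp}\xi}w^{p-2}(w^2+|D^2u|^2)\longrightarrow0,
\]
so \eqref{eq:jacobi} holds in the limit.

For $h=\partial_iu$ or $h=z$, expanding the square gives
\begin{equation}\label{eq:expand}
 Q_u(h\phi)=Q_u(h,h\phi^2)+\int_\Omega w^{p-2}h^2AD\phi\cdot D\phi.
\end{equation}
Take $h=\partial_iu=w\nu_i$ and sum over $i$. By \eqref{eq:jacobi}, the right-hand side becomes $\int w^pAD\phi\cdot D\phi$. Since $|\nu|=1$, the left-hand side becomes $Q_u(w\phi)+\int w^p\phi^2\sum_iAD\nu_i\cdot D\nu_i$. This proves \eqref{eq:geometric}.

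Finally, take $h=z$ and $\phi=\eta$ in \eqref{eq:expand}. By \eqref{eq:jacobi} and the equation,
\[
 \begin{aligned}
 Q_u(z,z\eta^2)&=p\int_\Omega w^{p-2}Du\cdot D(z\eta^2)\\
 &=\int_\Omega\bigl(pw^p+x\cdot D(w^p)\bigr)\eta^2+p\int_\Omega w^{p-2}z\,Du\cdot D(\eta^2).
 \end{aligned}
\]
An integration by parts gives \eqref{eq:dilation}.
\end{proof}

For the rest of this section, $n=10$. The next lemma provides compactness. Estimates of this type are proved in \cite{CFRS,CMS}; we give the proof because the constant must be uniform in $p$.

\begin{lemma}\label{lem:compactness}
Let $u$ be a stable regular solution of \eqref{eq:pde} in $B_2$ with $\int_{B_2}w^p\le K$. Then
\begin{equation}\label{eq:compactness}
 \int_{B_1}\Bigl(w^p|D\nu|^2+|D^2u|+|D(w^{p-1}Du)|+w^{21/10}\Bigr)\le C(K).
\end{equation}
\end{lemma}

\begin{proof}
Stability and \eqref{eq:geometric}, with a cutoff function as $\phi$, give $\int_{B_{3/2}}w^p|D\nu|^2\le C(K)$. On $\cR$, the symmetry of $D^2u$ and the equation give
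\[
 Dw=(\partial_\nu w)\nu+w\,\partial_\nu\nu,\qquad (p-1)w^{p-2}\partial_\nu w=-f(u)-w^{p-1}\dv\nu.
\]
It follows that
\begin{gather}
 |D^2u|\le C\bigl(w|D\nu|+w^{2-p}f(u)\bigr),\label{eq:hessian}\\
 (p-1)\dv(w^{p-1}Du)=-pf(u)w-w^p\dv\nu.\label{eq:div-V}
\end{gather}
Both sides of \eqref{eq:div-V} vanish almost everywhere outside $\cR$. Testing \eqref{eq:div-V} and \eqref{eq:pde} with a cutoff function, and using $f\ge0$, we get
\[
 \int_{B_1}f(u)(1+w)\le C(K).
\]
Now $|D(w^{p-1}Du)|\le Cw^{p-1}|D^2u|$ and $w^{2-p}\le1+w$. Hence \eqref{eq:hessian} and the Cauchy--Schwarz inequality bound the second and third terms in \eqref{eq:compactness}. The last term is bounded by the Sobolev inequality for $w^{p-1}Du$, because $10p/9>21/10$.
\end{proof}

We now pass to the variables $x=e^s\theta$, where $s\in\RR$ and $\theta\in S:=\mathbb S^9$. Let $R_1,\dots,R_{45}$ be the vector fields $x_i\partial_k-x_k\partial_i$, $i<k$. They commute with $\partial_s$, they are divergence free, and $\sum_mR_m^2=\Delta_S$. We write
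\[
 W=(W_m)=(R_mu),\qquad \rho=|x|w,\qquad t=(\theta\cdot\nu)^2,\qquad X=|x|^pf(u).
\]
Then $z=\partial_su$, $\partial_sW_m=R_mz$, $\rho^2=z^2+|W|^2$, and $t=z^2/\rho^2$. With
\[
 a=10-p=8+\eps,
\]
we have $w^p\,dx=e^{as}\rho^p\,ds\,d\theta$. We define the normalized energy and the tangential energy by
\[
 \cE(s)=e^{-as}\int_{B_{e^s}}w^p,\qquad T(s)=\int_S\rho^p(1-t)\,d\theta.
\]
Clearly,
\begin{equation}\label{eq:shell}
 \int_{s-1}^sT\le\int_{s-1}^s\int_S\rho^p\le C\cE(s).
\end{equation}
Finally, let $\Xi=|x|^{-a/2}z$. For an open interval $I$, we measure how far $\Xi$ is from solving the linearized equation by
\[
 \cD(I)=\sup\bigl\{Q_u(\Xi,\xi)^2:\ \xi\in\cT,\ \operatorname{supp}\xi\subseteq\{\log|x|\in I\},\ Q_u(\xi)\le1\bigr\}.
\]
Replacing $u(x)$ by $u(e^kx)$, and $f$ by $e^{pk}f$, translates $\cE$, $T$, and $\cD$ by $k$ in the variable $s$.

The following lemma uses \eqref{eq:dilation} with three different weights. The third estimate is the Bessel-type inequality mentioned in the introduction.

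\begin{lemma}\label{lem:radial}
Let $u$ be a stable regular solution of \eqref{eq:pde} in $B_1$, and let $N\ge1$. Then
\begin{align}
 \cE(s)&\le Ce^{-\eps s}\cE(0)\qquad(s\le0),\label{eq:slow-growth}\\
 \cE(-N)&\le Ce^{-2\eps N}\cE(0)+C\eps\int_{-N}^{-1}T.\label{eq:conditional-decay}
\end{align}
Moreover, for any finite family of disjoint open intervals $I_i\subseteq(-N,-1)$,
\begin{equation}\label{eq:bessel}
 \sum_i\cD(I_i)\le Ce^{\eps N}\cE(0).
\end{equation}
\end{lemma}

\begin{proof}
For $\gamma\in\{-1,0,2\}$, put $b=a+\gamma\eps$ and
\[
 \eta_\gamma=\min\{|x|^{-b/2},e^{bN/2}\}\,\chi,
\]
where $\chi\in C_c^\infty(B_1)$ is a fixed radial function equal to one on $B_{1/e}$. For a radial function $\eta=\eta(s)$, formula \eqref{eq:dilation} reads
\[
 Q_u(z\eta)=\iint e^{as}\rho^p\Bigl(-a\eta^2+(pt-1)(\eta^2)'+t(1-\eps t)(\eta')^2\Bigr)\,ds\,d\theta.
\]
Since $b/4-p=(5+\gamma)\eps/4$, we obtain
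\begin{equation}\label{eq:three-weights}
 0\le Q_u(z\eta_\gamma)\le-ae^{\gamma\eps N}\cE(-N)+\eps\int_{-N}^{-1}\int_Se^{-\gamma\eps s}\rho^pP_\gamma(t)+C\cE(0),
\end{equation}
where
\[
 P_\gamma(t)=\gamma+\frac{5+\gamma}4\,bt-\frac{b^2t^2}4.
\]

If $\gamma=-1$, then $b=8$ and $P_{-1}(t)=-(1-4t)^2\le0$. This gives \eqref{eq:slow-growth} for $s\le-1$, and the case $s>-1$ is trivial.

If $\gamma=2$, then $b\ge8$, so $P_2(1)=2+b(7-b)/4\le0$. Hence $P_2(t)\le C(1-t)$ on $[0,1]$, which gives \eqref{eq:conditional-decay}.

If $\gamma=0$, then $P_0\le25/16$. By \eqref{eq:three-weights}, \eqref{eq:shell}, and \eqref{eq:slow-growth},
\[
 Q_u(z\eta_0)\le Ce^{\eps N}\cE(0).
\]
Choose $\xi_i\in\cT$ supported in $\{\log|x|\in I_i\}$ with $Q_u(\xi_i)\le1$, and put $c_i=Q_u(\Xi,\xi_i)$. The supports are disjoint, and $z\eta_0=\Xi$ near each of them. Stability therefore gives
\[
 0\le Q_u\Bigl(z\eta_0-\sum_ic_i\xi_i\Bigr)\le Q_u(z\eta_0)-\sum_ic_i^2.
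\]
Taking the supremum over the $\xi_i$ proves \eqref{eq:bessel}.
\end{proof}

\subsection{A rigidity result}

Our limit functions will only have gradients of bounded variation, so we first recall some facts from \cite[Secs.\,3.7--3.11]{AFP}. Let $g,h\in BV_\loc(\RR\times S)$.
\begin{enumerate}
\item[(a)] The measure $Dg$ vanishes on $\cH^9$-null sets. Outside such a set, $g$ has finite one-sided approximate limits $g_\pm$, and its averages over small balls converge to $g^*=(g_++g_-)/2$.
\item[(b)] If $g$ and $h$ are bounded, then $D(gh)=g^*Dh+h^*Dg$. If we only know that $gh\in BV_\loc$, then truncation and the locality of derivatives give the same formula on each set $\{|g_\pm|<k,\ |h_\pm|<k\}$. These sets cover the cylinder up to an $\cH^9$-null set, and we use the formula in this sense.
\item[(c)] For almost every $\theta$, the function $g(\cdot,\theta)$ belongs to $BV_\loc(\RR)$, and $g^*(\cdot,\theta)$ is the mean of its left and right limits. The measure $\partial_sg$ is the integral in $\theta$ of the derivatives of these restrictions.
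\end{enumerate}

The next lemma is the main step of the paper. It contains no nonlinearity and no stability assumption.

\begin{lemma}\label{lem:limit}
Let $u\in W^{1,2}_\loc(\RR^{10})$ be superharmonic, with $Du$ and $|Du|Du$ in $BV_\loc(\RR^{10})$. Suppose that the functions $u^{(r)}(x)=u(rx)$ satisfy
\begin{equation}\label{eq:limit-bounds}
 \sup_{r>0}\Bigl(\|Du^{(r)}\|_{BV(B_1)}+\|Du^{(r)}\|_{L^{21/10}(B_1)}\Bigr)<\infty.
\end{equation}
Set $z=\partial_su$, $W_m=R_mu$, and $J_m=zW_m$. Assume that, in the sense of distributions on $\RR\times S$,
\begin{gather}
 (\partial_s+4)(z^+)^2\le0\le(\partial_s+4)(z^-)^2,\label{eq:limit-sign}\\
 \partial_s\bigl(3z^2+|W|^2\bigr)=2\sum_mR_mJ_m,\label{eq:limit-energy}\\
 (\partial_s^2-4)J_m=(\partial_s+1)R_m(z^2)\qquad(1\le m\le45).\label{eq:limit-rotation}
\end{gather}
Then $W=0$.
\end{lemma}

\begin{proof}
Each product $\partial_iu\,\partial_ku$ is a Lipschitz function of $|Du|Du$. Hence all products of two of the functions $z,W_m$ belong to $BV_\loc(\RR\times S)$. Integrating \eqref{eq:limit-energy} over $S$, we see that
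\begin{equation}\label{eq:conserved}
 H:=\int_S\bigl(3z^2+|W|^2\bigr)\,d\theta
\end{equation}
does not depend on $s$. We may assume that $H>0$. The proof has four steps.

\vskip0.1in

\emph{Step 1. Monotonicity along rays.} By \eqref{eq:limit-sign}, the function $e^{4s}\int_S(z^+)^2$ is nonincreasing. By \eqref{eq:conserved}, it tends to zero as $s\to-\infty$. Therefore $z^+=0$. Put $v=-z\ge0$. The second inequality in \eqref{eq:limit-sign} says that $e^{2s}v$ is nondecreasing in $s$ on almost every ray.

We use the lower semicontinuous representative of $u$, and we claim that
\begin{equation}\label{eq:blowup}
 u(x)\longrightarrow+\infty\qquad\hbox{as }x\to0.
\end{equation}
Otherwise $u(0)<\infty$. Lower semicontinuity and the mean value inequality then give $u^{(r)}\to u(0)$ in $L^1(B_1)$ as $r\to0$. By \eqref{eq:limit-bounds}, $Du^{(r)}\to0$ in $L^2(B_1)$. This contradicts $H>0$.

On almost every ray, for $s'<s$,
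\[
 u(s',\theta)-u(s,\theta)=\int_{s'}^sv(\tau,\theta)\,d\tau\le\tfrac12e^{2(s-s')}v(s,\theta).
\]
Given $M>0$ and a bounded interval $I$, we can use \eqref{eq:blowup} to choose $s'<\inf I$ with $u(s',\cdot)\ge M$. Hence there is $c=c(M,I)>0$ such that
\[
 v\ge c\,(M-u)\qquad\hbox{a.e. in }I\times S.
\]
Averaging over small balls gives $v^*\ge c(M-u^*)$ at $\cH^9$-almost every point of $I\times S$. Since $u^*$ is finite $\cH^9$-almost everywhere and $M$ is arbitrary,
\begin{equation}\label{eq:positive}
 v^*>0\qquad\cH^9\hbox{-a.e.}
\end{equation}
Also, on almost every ray, $e^{2s}v$ is positive and nondecreasing. Thus $v$ and $1/v$ are locally bounded on that ray.

\vskip0.1in

\emph{Step 2. The wave equation.} By the product rule (b) and the identity $\partial_sW_m=R_mz$, equation \eqref{eq:limit-energy} becomes
\[
 z^*\Bigl(3\partial_sz-\sum_mR_mW_m\Bigr)=0.
\]
The measure in parentheses vanishes on $\cH^9$-null sets. By \eqref{eq:positive}, it is zero. That is,
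\begin{equation}\label{eq:wave}
 3\partial_s^2u=\Delta_Su.
\end{equation}
Put $\Lambda_k=k(k+8)$ and $\mu_k=\sqrt{\Lambda_k/3}$. Expanding \eqref{eq:wave} in spherical harmonics, we get
\begin{equation}\label{eq:expansion}
 u=c_0-v_0s+\sum_{k\ge1}\bigl(Y_k(\theta)\cos\mu_ks+\widetilde Y_k(\theta)\sin\mu_ks\bigr),
\end{equation}
where $c_0,v_0\in\RR$ and $Y_k,\widetilde Y_k$ are spherical harmonics of degree $k$. By \eqref{eq:conserved},
\[
 \sum_k\Lambda_k\bigl(\|Y_k\|_{L^2(S)}^2+\|\widetilde Y_k\|_{L^2(S)}^2\bigr)<\infty.
\]
Hence the corresponding series for $z$ and $W$ converge in $L^2(S)$, uniformly in $s$.

\vskip0.1in

\emph{Step 3. The direction of $W$ is constant along rays.} Write $J=(J_m)$ and $R=(R_m)$, and define
\[
 \Pi(s,\theta)=3\int_{-\infty}^se^{\tau-s}J(\tau,\theta)\,d\tau.
\]
By \eqref{eq:conserved}, $\int_S|\Pi|$ is bounded in $s$. We have $(\partial_s+1)\Pi=3J$. By \eqref{eq:limit-rotation}, the distribution
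\[
 \partial_sJ-R(z^2)-J-\Pi
\]
is therefore annihilated by $\partial_s+1$, so it equals $e^{-s}$ times a distribution on $S$. Its pairings with the translates in $s$ of a fixed test function are bounded. Hence it vanishes. By the product rule,
\begin{equation}\label{eq:wronskian-measure}
 v^*\partial_sW-W^*\partial_sv=\partial_sJ-R(z^2)=J+\Pi.
\end{equation}

By (c), the first and last expressions in \eqref{eq:wronskian-measure} agree as measures on almost every ray. Fix such a ray, and put $\omega=W/v\in BV_\loc(\RR;\RR^{45})$. The atom of the left-hand side at any point is $v_+v_-$ times the jump of $\omega$. The right-hand side has no atoms, so $\omega$ is continuous. Then $W^*=v^*\omega$, and the left-hand side equals $(v^*)^2\omega'$. Since $J=-v^2\omega$, we conclude that $\omega$ and $\Pi$ are locally absolutely continuous and solve
\begin{equation}\label{eq:ode}
 \omega'=-\omega+v^{-2}\Pi,\qquad \Pi'=-\Pi-3v^2\omega.
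\end{equation}
It follows that $\omega\wedge\Pi=e^{-2s}C_\theta$ for a constant bivector $C_\theta$.

We claim that $C_\theta=0$ for almost every $\theta$. By \eqref{eq:conserved} and Fubini's theorem, on almost every ray,
\[
 \int_{-\infty}^0e^{s/2}\bigl(|J|+|W|\bigr)\,ds<\infty.
\]
On such a ray, $e^{s/2}|\Pi|$ is bounded for $s\le0$. If $C_\theta\ne0$, then
\[
 v\le|C_\theta|^{-1}e^{2s}|W||\Pi|,
\]
and so $\int_{-\infty}^0v\,ds<\infty$. This contradicts \eqref{eq:blowup}, and the claim follows.

Thus $\omega(0)$ and $\Pi(0)$ lie on one line through the origin of $\RR^{45}$. The system \eqref{eq:ode} is linear, with scalar and locally bounded coefficients. By uniqueness, $\omega(s)$, and hence $W(s,\theta)$, lies on that line for almost every $s$.

By \eqref{eq:expansion},
\[
 RY_k=\lim_{\ell\to\infty}\frac1\ell\int_{-\ell}^\ell W(s,\cdot)\cos(\mu_ks)\,ds\qquad\hbox{in }L^2(S),
\]
and the same holds for $R\widetilde Y_k$ with the sine. So any two of the vectors $RY_k(\theta)$, $R\widetilde Y_k(\theta)$ are linearly dependent, for almost every $\theta$ and then for every $\theta$ by continuity. Since $RY=\theta\wedge\nabla_SY$, the gradients of the functions $Y_k,\widetilde Y_k$ are pairwise linearly dependent at every point of $S$.

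\vskip0.1in

\emph{Step 4. Conclusion.} Apply $R_m$ to \eqref{eq:limit-rotation}, sum over $m$, and use \eqref{eq:limit-energy}. This gives
\[
 (\partial_s+1)\Delta_S(z^2)=\tfrac12(\partial_s^2-4)\partial_s\bigl(3z^2+|W|^2\bigr).
\]
Test this identity with $\ell^{-1}\chi(s/\ell)\varphi(\theta)$, where $\chi\in C_c^\infty(\RR)$, $\int\chi=1$, and $\varphi\in C^\infty(S)$. By \eqref{eq:conserved}, every term containing $\partial_s$ is $O(1/\ell)$. By \eqref{eq:expansion},
\[
 \int_\RR\ell^{-1}\chi(s/\ell)z^2\,ds\longrightarrow v_0^2+\frac16\sum_{k\ge1}\Lambda_k\bigl(Y_k^2+\widetilde Y_k^2\bigr)\qquad\hbox{in }L^1(S)
\]
as $\ell\to\infty$. The limit is therefore weakly harmonic on $S$, so it is constant almost everywhere. By Step~3 and Lemma~\ref{lem:harmonics}, all the $Y_k$ and $\widetilde Y_k$ vanish. Hence $u=c_0-v_0s$ and $W=0$.
\end{proof}

We can now show that a stable solution is almost radial at every scale where $\cD$ is small, provided that $p$ is close to $2$. No lower bound on the energy is needed.

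\begin{proposition}\label{prop:rigidity}
For every $K,\delta>0$ there exists an integer $L=L(K,\delta)\ge10$ with the following property. Let $0<2-p\le1/L$, and let $u$ be a stable regular solution of \eqref{eq:pde} in $B_{e^L}$ such that
\[
 \cE(s)\le K\quad(-L\le s\le L),\qquad \cD\bigl((-L,L)\bigr)\le\frac1L.
\]
Then $\int_0^1T\le\delta$.
\end{proposition}

\begin{proof}
Suppose that, for each $L=j$, there is a counterexample $(u_j,f_j,p_j)$. We attach the index $j$ to the quantities associated with it. After translating the argument of $f_j$, we may assume that $u_j$ has mean zero on $B_1$.

\vskip0.1in

\emph{Step 1. Compactness.} Apply Lemma~\ref{lem:compactness} to $u_j(r\,\cdot)$ for each fixed $r>0$. Along a subsequence,
\[
 u_j\to u\ \hbox{ in }W^{1,q}_\loc(\RR^{10})\quad(q<21/10),\qquad Du_j\to Du\ \hbox{ a.e.}
\]
The limit satisfies \eqref{eq:limit-bounds}. Moreover, $w_j^{p_j-1}Du_j\to|Du|Du$ in $L^1_\loc$, so $|Du|Du\in BV_\loc$. Since $f_j\ge0$, the function $u$ is superharmonic. We write $z$, $W$, and $J=zW$ for the quantities associated with $u$.

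If $\sigma_j$ and $\sigma_j'$ are any two of the functions $z_j^\pm$, $W_{m,j}$, with limits $\sigma$ and $\sigma'$, then
\begin{equation}\label{eq:quadratic-limit}
 \rho_j^{p_j-2}\sigma_j\sigma_j'\longrightarrow\sigma\sigma'\qquad\hbox{in }L^1_\loc(\RR\times S).
\end{equation}
Indeed, the convergence holds almost everywhere, and the left-hand side is bounded by the locally equi-integrable sequence $\rho_j^{p_j}$. For the same reason,
\begin{equation}\label{eq:power-limit}
 \rho_j^{p_j/2}-\rho_j^{2-p_j/2}\longrightarrow0\qquad\hbox{in }L^2_\loc(\RR\times S).
\end{equation}

\vskip0.1in

\emph{Step 2. Testing with homogeneous functions of the gradient.} We omit the index $j$ in the next computation. Fix $\varphi\in C_c^\infty(\RR\times S)$, let $\sigma$ be one of $z^+$, $z^-$, $W_m$, and put
\[
 \eta=|x|^{-a/2},\qquad\xi=\eta\sigma\varphi\in\cT.
\]
Then $\xi=w\,g(x,\nu)$, where the Lipschitz norm of $g$ is bounded independently of $j$. By \eqref{eq:geometric} and Lemma~\ref{lem:compactness}, $Q_u(\xi)\le C(K,\varphi)$. The hypothesis on $\cD$ therefore gives, for large $j$,
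\begin{equation}\label{eq:small-pairing}
 Q_u(\Xi,\xi)^2\le\frac{C(K,\varphi)}j.
\end{equation}

On the other hand,
\[
 Q_u(\Xi,\xi)=Q_u(z,\eta\xi)+\int w^{p-2}AD\eta\cdot(zD\xi-\xi Dz).
\]
Introduce the vector field $\cZ=x\cdot AD=\partial_s-\eps(x\cdot\nu)\,\nu\cdot D$. Using \eqref{eq:jacobi}, we obtain
\begin{equation}\label{eq:pairing}
 \begin{aligned}
 Q_u(\Xi,\xi)={}&p\iint X\sigma\varphi+\frac a2\iint\rho^{p-2}(\sigma\cZ z-z\cZ\sigma)\varphi\\
 &+\iint\rho^{p-2}z\sigma\Bigl(\frac{a^2}4(1-\eps t)\varphi-\frac a2\cZ\varphi\Bigr),
 \end{aligned}
\end{equation}
where the integrals are taken with respect to $ds\,d\theta$. By \eqref{eq:quadratic-limit}, the last integral tends to $\iint z\sigma(16\varphi-4\partial_s\varphi)$, where $z$ and $\sigma$ now denote the limit functions.

If $\sigma=z^\pm$, the second integral in \eqref{eq:pairing} is zero. Let $\sigma=W_m$. Both $z$ and $\sigma$ are of the form $w\,g(x,\nu)$ on the support of $\varphi$, so the terms containing $Dw$ cancel and
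\[
 |\sigma Dz-zD\sigma|\le C(\varphi)\rho^2(1+|D\nu|)
\]
there. Consequently,
\[
 \begin{aligned}
 &\bigl|\rho^{p-2}(\sigma\cZ z-z\cZ\sigma)-(\sigma\partial_sz-z\partial_s\sigma)\bigr|\\
 &\qquad\le C(\varphi)\bigl(\eps\rho^{p/2}+|\rho^{p/2}-\rho^{2-p/2}|\bigr)\,\rho^{p/2}(1+|D\nu|).
 \end{aligned}
\]
The right-hand side tends to zero in $L^1(\operatorname{supp}\varphi)$, by \eqref{eq:power-limit} and Lemma~\ref{lem:compactness}. Moreover,
\[
 W_m\partial_sz-z\partial_sW_m=\partial_s(zW_m)-R_m(z^2),
\]
and this expression passes to the limit in the sense of distributions.

Combining these facts with \eqref{eq:small-pairing} and \eqref{eq:pairing}, we obtain, in the sense of distributions,
\begin{align}
 X_jz_j^+&\longrightarrow-2(\partial_s+4)(z^+)^2,\label{eq:X-plus}\\
 X_jz_j^-&\longrightarrow2(\partial_s+4)(z^-)^2,\label{eq:X-minus}\\
 X_jW_{m,j}&\longrightarrow2R_m(z^2)-4(\partial_s+2)J_m.\label{eq:X-rot}
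\end{align}
In particular,
\begin{equation}\label{eq:X-z}
 X_jz_j\longrightarrow-2(\partial_s+4)z^2.
\end{equation}

\vskip0.1in

\emph{Step 3. Elimination of the nonlinearity.} Since $X_j\ge0$, the limits \eqref{eq:X-plus} and \eqref{eq:X-minus} give \eqref{eq:limit-sign}.

Testing the equation for $u_j$ with $|x|^{-a_j}z_j\varphi$ gives
\[
 X_jz_j=\frac1{p_j}\partial_s(\rho_j^{p_j})-(\partial_s+a_j)\bigl(\rho_j^{p_j-2}z_j^2\bigr)-\sum_mR_m\bigl(\rho_j^{p_j-2}z_jW_{m,j}\bigr).
\]
By \eqref{eq:quadratic-limit} and \eqref{eq:X-z},
\[
 -2(\partial_s+4)z^2=\tfrac12\partial_s\bigl(z^2+|W|^2\bigr)-(\partial_s+8)z^2-\sum_mR_mJ_m.
\]
This is \eqref{eq:limit-energy}.

Finally, if $F_j'=f_j$, then $X_jz_j=e^{p_js}\partial_s(F_j(u_j))$ and $X_jW_{m,j}=e^{p_js}R_m(F_j(u_j))$. Hence
\[
 R_m(X_jz_j)=(\partial_s-p_j)(X_jW_{m,j}).
\]
By \eqref{eq:X-rot} and \eqref{eq:X-z},
\[
 -2(\partial_s+4)R_m(z^2)=2(\partial_s-2)R_m(z^2)-4(\partial_s^2-4)J_m.
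\]
This is \eqref{eq:limit-rotation}.

Lemma~\ref{lem:limit} now gives $W=0$. By \eqref{eq:quadratic-limit},
\[
 \int_0^1T_j=\int_0^1\int_S\rho_j^{p_j-2}|W_j|^2\longrightarrow0,
\]
which contradicts $\int_0^1T_j>\delta$.
\end{proof}

\subsection{Energy decay estimates}

We combine Lemma~\ref{lem:radial} with Proposition~\ref{prop:rigidity} on a range of about $M/\eps$ scales, where $M$ is a large constant. The number of scales at which Proposition~\ref{prop:rigidity} does not apply is bounded independently of $\eps$. Their contribution to \eqref{eq:conditional-decay} is therefore of order $\eps$.

\begin{proposition}\label{prop:decay}
For every $\vartheta\in(0,1)$ there exists $\eps_\vartheta\in(0,1/10)$ such that, if $0<2-p<\eps_\vartheta$, then every stable regular solution of \eqref{eq:pde} in $B_1\subseteq\RR^{10}$ satisfies
\begin{equation}\label{eq:decay}
 \cE(s)\le C(\vartheta)e^{2\vartheta\eps s}\cE(0)\qquad(s\le0).
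\end{equation}
\end{proposition}

\begin{proof}
We may assume that $0<\cE(0)<\infty$. Multiplying $u$ by a positive constant, and changing $f$ accordingly, we normalize $\cE(0)=1$. Let $C_0\ge1$ be larger than the constants in \eqref{eq:shell} and Lemma~\ref{lem:radial}. Choose $M\ge1$, and then $K$ and $\delta$, so that
\[
 C_0e^{-2(1-\vartheta)M}\le\frac12,\qquad K=C_0e^{M+1},\qquad C_0(M+1)\delta=\frac14e^{-2(M+1)}.
\]
Let $L=L(K,\delta)$ be given by Proposition~\ref{prop:rigidity}. All these numbers depend only on $\vartheta$. Assume that $\eps\le1/L$, and let $N$ be the smallest integer with $\eps N\ge M$. Then $\eps N\le M+1$, and \eqref{eq:slow-growth} gives $\cE\le K$ on $[-N,0]$.

Consider the integers $k$ with $-N+L\le k\le-1-L$. The intervals $(k-L,k+L)$ lie in $(-N,-1)$, and they are disjoint when $k$ runs through a residue class modulo $2L$. By \eqref{eq:bessel},
\[
 \sum_k\cD\bigl((k-L,k+L)\bigr)\le2LK.
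\]
Thus at most $2L^2K$ of these terms exceed $1/L$. For every other $k$, Proposition~\ref{prop:rigidity} applied to $u(e^k\,\cdot)$ gives $\int_k^{k+1}T\le\delta$. There remain at most $2L^2K+2L$ intervals $[k,k+1]\subseteq[-N,-1]$, and on each of them $\int T\le C_0K$ by \eqref{eq:shell}. Hence
\[
 C_0\eps\int_{-N}^{-1}T\le C_0(M+1)\delta+\eps\,C_0^2K(2L^2K+2L)\le\frac12e^{-2(M+1)},
\]
provided that $\eps<\eps_\vartheta$ with $\eps_\vartheta$ small enough. By \eqref{eq:conditional-decay} and the choice of $M$,
\[
 \cE(-N)\le C_0e^{-2\eps N}+\frac12e^{-2(M+1)}\le e^{-2\vartheta\eps N}.
\]

By scaling and iteration, $\cE(-iN)\le e^{-2\vartheta\eps iN}$ for every integer $i\ge0$. If $-(i+1)N\le s\le-iN$, the scaled form of \eqref{eq:slow-growth} gives
\[
 \cE(s)\le K\cE(-iN)\le Ke^{2(M+1)}e^{2\vartheta\eps s}.
\]
This proves \eqref{eq:decay}.
\end{proof}

\section{Interior regularity and sharpness}\label{sec3}

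In this section we deduce Theorem~\ref{thm:holder} from Proposition~\ref{prop:decay}, and we construct the examples of Theorem~\ref{thm:sharp}.

\subsection{H\"older regularity}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Set $p_\vartheta=2-\eps_\vartheta$. For $n=10$, estimate \eqref{eq:main-decay} is \eqref{eq:decay}. For $n<10$, regard $u$ as a function on $B_1\times\RR^{10-n}$ that does not depend on the last variables. It is still stable, because \eqref{eq:stability} can be applied on almost every slice and the additional derivatives of $\xi$ contribute a nonnegative term. The ten-dimensional estimate then gives \eqref{eq:main-decay} for $r\le1/2$. The case $r>1/2$ is trivial.

Let $x\in B_{1/2}$ and $0<r\le1/4$. Apply \eqref{eq:main-decay} in $B_{1/4}(x)$ and use H\"older's inequality. Since $2\vartheta(2-p)/p\ge\alpha$, we get
\[
 \int_{B_r(x)}|Du|\le C(\vartheta)\,r^{n-1+\alpha}\|Du\|_{L^p(B_{3/4})}.
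\]
Morrey's theorem \cite[Thm.\,7.19]{GT} gives
\[
 [u]_{C^{0,\alpha}(\ol{B_{1/2}})}\le C(p,\vartheta)\|Du\|_{L^p(B_{3/4})}.
\]
By \eqref{eq:cms-gradient} and a covering argument, the right-hand side is at most $C(p,\vartheta)\|u\|_{L^1(B_1)}$. The supremum of $|u|$ on $B_{1/2}$ is controlled by this seminorm and the $L^1$ norm, so \eqref{eq:main-holder} follows.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\beta=0$ in case~(i) and $\beta=\alpha_p$ in case~(ii). In both cases $0\le\beta<1$, and $\gamma:=(n-2-p+p\beta)/2$ satisfies
\begin{equation}\label{eq:hardy-condition}
 \gamma>0,\qquad(p-1)\gamma^2\ge n-1.
\end{equation}
Put $q=p/(p-1)$ and, for $\delta>0$,
\[
 w_\delta(r)=r^{q-1}(\delta+r^q)^{\beta/q-1},\qquad u_\delta(x)=\int_{|x|}^1w_\delta(r)\,dr.
\]
As $\delta\downarrow0$, $w_\delta$ increases to $r^{\beta-1}$. Hence $u_\delta$ increases to $u_\infty$ and stays bounded in $W^{1,p}(B_1)$. With $y=|x|^q$, we compute
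\[
 -\Delta_pu_\delta=(\delta+y)^{(p-1)(\beta/q-1)}\Bigl(n-\bigl(p-(p-1)\beta\bigr)\frac y{\delta+y}\Bigr)>0.
\]
Both this expression and $u_\delta$ are smooth functions of $y\in[0,1]$, and $du_\delta/dy<0$. Therefore $-\Delta_pu_\delta=f_\delta(u_\delta)$ for some positive $f_\delta\in C^1(\RR)$.

It remains to check stability. Let $\phi\in C_c^{0,1}(B_1\setminus\{0\})$, and put $m(r)=r^{n-1}w_\delta(r)^p$. Since $\nu=-x/|x|$, formula \eqref{eq:geometric} gives
\[
 Q_{u_\delta}(w_\delta\phi)\ge\int_{\mathbb S^{n-1}}\int_0^1m\Bigl((p-1)(\partial_r\phi)^2-\frac{n-1}{r^2}\phi^2\Bigr)\,dr\,d\theta.
\]
From $rw_\delta'/w_\delta\ge\beta-1$ we get $(m/r)'\ge2\gamma m/r^2$. Integration by parts and the Cauchy--Schwarz inequality then give
\[
 \gamma^2\int_0^1\frac{m\phi^2}{r^2}\,dr\le\int_0^1m(\partial_r\phi)^2\,dr.
\]
By \eqref{eq:hardy-condition}, $Q_{u_\delta}(w_\delta\phi)\ge0$. Since $\int_{B_r}w_\delta^{p-2}=o(r^2)$ as $r\to0$, truncation and a cutoff at the origin extend this inequality to all admissible test functions. We conclude by taking $\delta=1/j$.
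\end{proof}

\section{Extremal solutions}\label{sec4}

We use the moving-plane estimate of \cite[Prop.\,3.1]{CasSa}, in the form employed in \cite[Cor.\,1.2]{CMS}. If $\Omega$ is smooth, bounded, and strictly convex, there are $d,C>0$, depending only on $\Omega$ and $p$, such that every bounded solution of \eqref{eq:gelfand} with a positive $C^1$ nonlinearity satisfies
\begin{equation}\label{eq:boundary}
 \sup\{u(x):\operatorname{dist}(x,\partial\Omega)<d\}\le C\|u\|_{L^1(\Omega)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Extend $f$ to a positive $C^1$ function on $\RR$. Let $\lambda^*/2\le\lambda<\lambda^*$, and put $m=\|u_\lambda\|_{L^\infty(\Omega)}$. In this proof, constants depend only on $\Omega$ and $p$. By \eqref{eq:boundary}, Theorem~\ref{thm:holder}, and a covering argument,
\[
 m\le C_1\|u_\lambda\|_{L^1(\Omega)}.
\]
Choose a compact set $E\subseteq\Omega$ with $C_1|\Omega\setminus E|\le1/2$. Then
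\[
 m\le2C_1|\Omega|\max_Eu_\lambda.
\]
By \eqref{eq:main-holder}, the H\"older seminorm of $u_\lambda$ in a fixed neighborhood of $E$ is at most $Cm$. Hence there are $c,r_0>0$ and a ball $B\Subset\Omega$ of radius $r_0$ on which $u_\lambda\ge cm$.

Since $f$ is increasing, $-\Delta_pu_\lambda\ge\lambda f(cm)$ in $B$. Let $\psi$ solve $-\Delta_p\psi=1$ in $B$ with $\psi=0$ on $\partial B$. The comparison principle gives $u_\lambda\ge(\lambda f(cm))^{1/(p-1)}\psi$ in $B$. Therefore
\[
 \lambda^*f(cm)\le Cm^{p-1}.
\]
By the last condition in \eqref{eq:hyp-f}, $m$ is bounded independently of $\lambda$. Letting $\lambda\uparrow\lambda^*$ shows that $u^*$ is bounded.
\end{proof}

\section{A Liouville-type theorem}\label{sec5}

As in \cite{DF}, we apply the interior estimate on large balls. The weak Harnack inequality converts the one-sided hypothesis into an $L^1$ bound.

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
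After adding variables, we may assume that $n=10$. Put $m_r=\sup_{B_{4r}}u^-$, so that $m_r=o(r^\alpha)$ as $r\to\infty$. The function $u+m_r$ is nonnegative and $p$-superharmonic in $B_{4r}$. The weak Harnack inequality \cite{Trudinger} holds for every exponent below $10(p-1)/(10-p)$, and this number is larger than $1$. Hence
\[
 \fint_{B_r}|u|\le m_r+C(p)\bigl(u(0)+m_r\bigr)=o(r^\alpha).
\]
Applying \eqref{eq:main-holder} to $u(r\,\cdot)$ gives
\[
 [u]_{C^{0,\alpha}(\ol{B_{r/2}})}\le C(p,\vartheta)\,r^{-\alpha}\fint_{B_r}|u|\longrightarrow0\qquad\hbox{as }r\to\infty.
\]
Thus $u$ is constant.
\end{proof}

\appendix

\section{Spherical harmonics with parallel gradients}\label{app:harmonics}

We prove here the fact used at the end of Lemma~\ref{lem:limit}. The proof reduces the harmonics to solutions of an ordinary differential equation along a geodesic, as in the theory of isoparametric hypersurfaces. It then uses the monotone quantity from Sonin's theorem \cite[Sec.\,7.31]{Szego}.

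\begin{lemma}\label{lem:harmonics}
Let $Y_1,Y_2,\dots$ be spherical harmonics on $S=\mathbb S^9$, with $-\Delta_SY_k=\Lambda_kY_k$ for some numbers $\Lambda_k>0$, not necessarily distinct. Suppose that their gradients are pairwise linearly dependent at every point, and that
\[
 \sum_k\Lambda_kY_k^2=G\qquad\hbox{a.e. on }S
\]
for a finite constant $G$. Then $Y_k\equiv0$ for every $k$.
\end{lemma}

\begin{proof}
Suppose that $Y_1\not\equiv0$. Choose a coordinate box $O\subseteq S$ in which $Y_1$ is one of the coordinates. In $O$ we have $Y_k=\phi_k(Y_1)$ for smooth functions $\phi_k$, and
\begin{equation}\label{eq:composition}
 \phi_k''(Y_1)|\nabla_SY_1|^2=\Lambda_1Y_1\phi_k'(Y_1)-\Lambda_k\phi_k(Y_1).
\end{equation}
If every $\phi_k$ were affine, then $\sum_k\Lambda_k\phi_k^2$ would be strictly convex and almost everywhere constant on an interval, which is impossible. Hence, after shrinking $O$, some $\phi_k''(Y_1)$ has no zeros in $O$. By \eqref{eq:composition}, $|\nabla_SY_1|$ is then a function of $Y_1$. So there is a function $d$ of $Y_1$ with $|\nabla_Sd|=1$ in $O$, and we may assume that $d$ takes the value zero.

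Let $\Gamma\Subset O$ be a small piece of the hypersurface $\{d=0\}$, and define
\[
 \Theta(y,\tau)=(\cos\tau)\,y+(\sin\tau)\,\nabla_Sd(y)\qquad(y\in\Gamma,\ \tau\in\RR).
\]
The gradient lines of $d$ are geodesics, so $d(\Theta(y,\tau))=\tau$ for small $\tau$. Thus
\[
 h_k(\tau):=Y_k(\Theta(y,\tau))
\]
does not depend on $y$ for small $\tau$. Since it is a trigonometric polynomial in $\tau$, it does not depend on $y$ for any $\tau$. Note that $h_1'(0)\ne0$.

Fix $y_0\in\Gamma$. Write the principal curvatures of $\Gamma$ at $y_0$ as $\cot\beta_1,\dots,\cot\beta_8$, with $\beta_i\in(0,\pi)$. The Jacobian of $\Theta$ at $(y_0,\tau)$ is $\prod_i\sin(\tau+\beta_i)/\sin\beta_i$. For small $\tau$, the value of $\Delta_Sd$ at $\Theta(y_0,\tau)$ is therefore
\[
 \kappa(\tau):=\sum_{i=1}^8\cot(\tau+\beta_i).
\]
Consequently,
\begin{equation}\label{eq:sonin-ode}
 h_k''+\kappa h_k'+\Lambda_kh_k=0
\end{equation}
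for small $\tau$. Put $\tau_0=-\min_i\beta_i$. By analyticity, \eqref{eq:sonin-ode} holds on $(\tau_0,0]$. The map $\Theta$ is a local diffeomorphism near $(y_0,\tau)$ for each $\tau\in(\tau_0,0]$, so
\[
 \sum_k\Lambda_kh_k(\tau)^2=G\qquad\hbox{for a.e. }\tau\in(\tau_0,0).
\]
The partial sums are continuous, and hence $\sum_k\Lambda_kh_k(\tau_0)^2\le G$.

As $\tau\downarrow\tau_0$, we have $\kappa(\tau)\to+\infty$. By \eqref{eq:sonin-ode}, $h_k'(\tau_0)=0$ for every $k$. Moreover, $\kappa>0$ on an interval $(\tau_0,\tau_1)\subseteq(\tau_0,0)$, and there
\[
 \bigl((h_k')^2+\Lambda_kh_k^2\bigr)'=-2\kappa(h_k')^2\le0.
\]
Integrating from $\tau_0$ and summing over $k$, we obtain, for almost every $\tau\in(\tau_0,\tau_1)$,
\[
 \sum_kh_k'(\tau)^2+G\le\sum_k\Lambda_kh_k(\tau_0)^2\le G.
\]
Thus the trigonometric polynomial $h_1$ is constant. This contradicts $h_1'(0)\ne0$.
\end{proof}

\begin{thebibliography}{99}

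\bibitem{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Brezis}
H.~Brezis, \emph{Is there failure of the inverse function theorem?}, Morse theory, minimax theory and their applications to nonlinear differential equations, International Press, 2003, pp.~23--33.

\bibitem{BV}
H.~Brezis and J.~L. V\'azquez, \emph{Blow-up solutions of some nonlinear elliptic problems}, Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997), 443--469.

\bibitem{CabreICM}
X.~Cabr\'e, \emph{Stable solutions to reaction-diffusion elliptic problems}, arXiv:2603.03161 (2026).

\bibitem{CCS}
X.~Cabr\'e, A.~Capella, and M.~Sanch\'on, \emph{Regularity of radial minimizers of reaction equations involving the $p$-Laplacian}, Calc. Var. Partial Differential Equations \textbf{34} (2009), 475--494.

\bibitem{CFRS}
X.~Cabr\'e, A.~Figalli, X.~Ros-Oton, and J.~Serra, \emph{Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math. \textbf{224} (2020), 187--252.

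\bibitem{CMS}
X.~Cabr\'e, P.~Miraglio, and M.~Sanch\'on, \emph{Optimal regularity of stable solutions to nonlinear equations involving the $p$-Laplacian}, Adv. Calc. Var. \textbf{15} (2022), 749--785; arXiv:2006.01445.

\bibitem{CS}
X.~Cabr\'e and M.~Sanch\'on, \emph{Semi-stable and extremal solutions of reaction equations involving the $p$-Laplacian}, Commun. Pure Appl. Anal. \textbf{6} (2007), 43--67.

\bibitem{CasSa}
D.~Castorina and M.~Sanch\'on, \emph{Regularity of stable solutions of $p$-Laplace equations through geometric Sobolev type inequalities}, J. Eur. Math. Soc. \textbf{17} (2015), 2949--2975.

\bibitem{DS}
L.~Damascelli and B.~Sciunzi, \emph{Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations}, J. Differential Equations \textbf{206} (2004), 483--515.

\bibitem{DF}
L.~Dupaigne and A.~Farina, \emph{Classification and Liouville-type theorems for semilinear elliptic equations in unbounded domains}, Anal. PDE \textbf{15} (2022), 551--566.

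\bibitem{FSV}
A.~Farina, B.~Sciunzi, and E.~Valdinoci, \emph{Bernstein and De Giorgi type problems: new results via a geometric approach}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{7} (2008), 741--791.

\bibitem{GPP}
J.~Garc\'ia Azorero, I.~Peral, and J.-P. Puel, \emph{Quasilinear problems with exponential growth in the reaction term}, Nonlinear Anal. \textbf{22} (1994), 481--498.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{HZZ}
L.-H. Huang, Y.~Zhou, and W.~Zou, \emph{Interior regularity for stable solutions of semilinear elliptic equations with sign-changing nonlinearities}, arXiv:2610.21641 (2026).

\bibitem{Luo}
W.~Luo, \emph{Stable solutions to $p$-Laplacian type equations with variable coefficients}, arXiv:2611.00730 (2026).

\bibitem{Miraglio}
P.~Miraglio, \emph{Boundedness of stable solutions to nonlinear equations involving the $p$-Laplacian}, arXiv:1907.13027 (2019).

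\bibitem{NV}
M.~A. Navarro and S.~Villegas, \emph{Sharp estimates of radial minimizers of $p$-Laplace equations}, arXiv:1412.1277 (2014).

\bibitem{Sanchon}
M.~Sanch\'on, \emph{Boundedness of the extremal solution of some $p$-Laplacian problems}, Nonlinear Anal. \textbf{67} (2007), 281--294.

\bibitem{SZ}
P.~Sternberg and K.~Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. \textbf{141} (1998), 375--400.

\bibitem{Szego}
G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Tolksdorf}
P.~Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem{Trudinger}
N.~S. Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. \textbf{20} (1967), 721--747.

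\end{thebibliography}

\end{document}
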